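# Optimal Successive Source Approximation: Going Beyond Huffman Merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic source can be coarse-grained by merging two of its states at a time. When the source is modeled as a Generalized Lüroth Series (GLS), merging the two least probable states keeps the Lyapunov exponent as large as possible over one step, and repeating this gives Huffman's algorithm. We ask how close one sequence of merges can stay to the best approximation of *every* order. The best previous guarantee, obtained with Huffman merging, is 0.08607 bits. We prove that the exact answer is $5/3-\log_2 3=0.08170\ldots$ bits. Every finite source has a sequence of merges within this distance of the optimum at all orders, and it can be found in $O(N\log N)$ operations for $N$ symbols. For a fair die, no sequence does better. Huffman merging does not achieve this constant.

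## I. Measurement with an Adjustable Resolution

Suppose that an observable takes $N$ values and is recorded by an instrument with an adjustable number $M$ of states. It is natural to require the settings to be compatible, so that a coarse record can be computed from any finer one. Lowering $M$ by one must then merge two states. How much information does this requirement cost, compared with an instrument designed separately for each $M$?

Nagaraj [1] studied such sequences of merges by embedding the source in a GLS, whose Lyapunov exponent equals the Shannon entropy. He showed that merging the two least probable states is the best single step, and that iterating it reproduces Huffman coding [2]. This does not say how good the approximation is after many steps.

Cicalese, Gargano and Vaccaro [3] proved that finding the best approximation of a given order is strongly NP-hard. They also proved that, at every order, Huffman merging is within
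$$\alpha=1-\log(e\ln 2)=0.086071\ldots$$
bits of the best (throughout, $\log=\log_2$). Sason [4] extended their bound to Rényi entropies, and Ahmadypour and Gohari [5] related the same merging rule to number partitioning. To our knowledge, $\alpha$ is the best published guarantee for a nested sequence. In clustering, the unavoidable cost of nesting is called the *price of hierarchy* [6].

In this paper, we show that the additive price of hierarchy for entropy is exactly
$$\beta=\tfrac53-\log 3=0.081704\ldots$$
Huffman merging can lose more than $\beta$ only when the ratios of most state probabilities are close to powers of two. We destroy this pattern by splitting a few states and attaching their halves to other states. The benefit of spreading sizes over an octave in nested partitions goes back to de Bruijn and Erdős [7].

Section II sets up the model and the estimates we need. Section III gives the algorithm and proves its optimality. Remarks and conclusions follow in Sections IV and V.

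## II. Coarse-Graining a Source using GLS

### A. Approximations and their loss

Consider an i.i.d. source whose symbols have masses $p_1,\dots,p_N>0$, with total $W$. The probabilities are $p_i/W$, and we rescale the masses whenever convenient.

An approximation of *order* $M$ is a partition $Z$ of the alphabet into $M$ cells. We use the same letter for a cell and its mass. A cell with one symbol is a *singleton*. The associated GLS maps an interval of length $y/W$ linearly onto $[0,1)$ for each cell $y$. Its Lyapunov exponent is [1]
$$\lambda(Z)=-\sum_{y\in Z}\frac yW\log\frac yW .$$

**Definition 1 (Loss).** Let $\Lambda_M$ be the largest exponent among partitions of order $M$. The *loss* of a partition $Z$ of order $M$ is $\ell(Z)=\Lambda_M-\lambda(Z)$. A *successive approximation* is a sequence of partitions of orders $N,N-1,\dots,1$, each obtained from the previous one by merging two cells.

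### B. Bounding the loss

For $c>0$, put
$$g_c(y)=y\log(y/c)-(y-c)\log e,\qquad G_c(Z)=\sum_{y\in Z}g_c(y).$$
The function $g_c$ is convex and nonnegative. For partitions $Z,Z^*$ of the same order,
$$W[\lambda(Z^*)-\lambda(Z)]=G_c(Z)-G_c(Z^*).\tag{1}$$
The function $g_c^+(y)=g_c(\max\{y,c\})$ is convex and vanishes at $0$, so it is superadditive. Hence $G_c(Z^*)\ge\sum_i g_c^+(p_i)$, and
$$\ell(Z)\le\bar\ell(Z):=\frac1W\min_{c>0}\Big[G_c(Z)-\sum_i g_c^+(p_i)\Big].$$
This is a dual form of the benchmark used in [3].

The derivative of the bracket has the sign of $Mc-\sum_i\min\{p_i,c\}$. Consequently,
$$\bar\ell(Z)=\log M-\lambda(Z)\quad\text{if all }p_i\le W/M.\tag{2}$$
Also, for every $c$,
$$W\bar\ell(Z)\le{\sum_{y\in Z}}'\,g_c(y),\tag{3}$$
where the prime means that any singletons of mass at least $c$ may be omitted. We call $Z$ *safe* if $\bar\ell(Z)\le\beta$, and *unsafe* otherwise.

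Define $\gamma(u)=2-2/u-\log u$ on $[1,2]$, and extend it by $\gamma(2u)=\gamma(u)$. It increases from $0$ to $\alpha$ on $[1,2\ln2]$ and then decreases to $0$, with $\gamma(3/2)=\beta$. We shall use these values, rounded down:

| $u$ | $\gamma(u)$ | $u$ | $\gamma(u)$ |
|---|---|---|---|
| 1.025 | 0.01315 | 1.8 | 0.04089 |
| 1.05 | 0.02484 | 1.9 | 0.02136 |
| 1.1 | 0.04431 | 1.94 | 0.01301 |
| 1.158 | 0.06124 | 1.95 | 0.01088 |
| 1.28 | 0.08135 | 1.97 | 0.00657 |

Put
$$\Psi_b(y)=y\,\gamma(y/b),\qquad \Phi_b(Z)=\sum_{y\in Z}\Psi_b(y),\qquad \Psi=\Psi_1 .$$
The function $\Psi_b$ is concave on $[b/2,b]$ and on $[b,2b]$, and $\Psi_b(2y)=2\Psi_b(y)$. Therefore
$$\Psi_b(x+y)\ge\Psi_b(x)+\Psi_b(y)\quad\text{for }x,y\in[b/2,b].\tag{4}$$

A partition has *window* $b$ if every cell has mass at least $b$ and every non-singleton has mass at most $2b$. Write $\varepsilon=\alpha-\beta<0.00437$.

**Lemma 1.** *Let $Z$ be unsafe, of order $M$, and scaled to have window $1$. Call a cell large if it is a singleton heavier than $1.8$.*

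*(a) We have*
$$\sum_{y\text{ not large}}\Psi(y)+\alpha\sum_{y\text{ large}}y<\varepsilon W.\tag{5}$$
*In particular, $\Phi_1(Z)<\varepsilon W$, the large cells have total mass below $0.051W$, and $M>0.474W$.*

*(b) $M\notin\{1,2,4\}$. If $M=3$, then $W<4.5$, two cells lie in $[1,1.05]$, and the third is a non-singleton in $[1.95,2]$.*

**Proof:** For $c=2\ln2$ and $y\in[1,2]$, we have $g_c(y)=\alpha y-\Psi(y)$. Thus (3) gives (5). The consequences follow because $\Psi(y)\le\alpha y$, $\varepsilon/\alpha<0.051$, and cells that are not large have mass at most $2$.

Let $M\le4$. If there were large cells, the heaviest would have mass at least $0.9W/4$, contradicting (a). So all cells lie in $[1,2]$. The inequality $y\log y\le2(y-1)$ now gives
$$\beta W<G_{W/M}(Z)=\sum_y y\log(yM/W)\le W\gamma(W/M),$$
with equality in the last step at the vertices of $[1,2]^M$.

The function $G_{W/M}(Z)-\beta W$ is jointly convex in the cell masses, so it is positive at some vertex. But $\gamma(u)>\beta$ forces $1.28<u<1.5$, and no vertex has such a mean when $M=1,2$ or $4$.

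For $M=3$ we obtain $3.84<W<4.5$. By (5), each cell has $\Psi(y)<0.02$, so it lies in $[1,1.05]\cup[1.95,2]$. The bounds on $W$ place exactly one cell in the second interval. That cell is not large, so it is not a singleton. $\square$

### C. Some properties of Huffman merging

A partition is *admissible* if no non-singleton is heavier than twice the second-lightest cell. A *run* starts from an admissible partition and repeatedly merges the two lightest cells, preferring older cells in case of ties. Step $t$ merges *children* $u_t\le v_t$ and creates a cell $s_t=u_t+v_t$. The resulting partitions are the *states* of the run.

The following properties are standard (cf. [8]).

- **P1.** We have $u_1\le v_1\le u_2\le v_2\le\cdots$, since no cell lighter than $v_t$ remains after step $t$. Hence $s_t$ is nondecreasing.
- **P2.** The state after step $t$ has window $v_t$, by P1 and admissibility. For $t\ge2$, a cell heavier than $2u_t$ that is present before step $t$ is therefore a singleton.
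- **P3.** Created cells are consumed in order of creation. If a state contains $k$ cells created in the run, they were made in the last $k$ steps.

## III. Optimal Successive Source Approximation

### A. The algorithm

**Definition 2 (Critical State).** Let $Z$ be the state after step $T$ of a run, and let $M$ be its order. Let $r(Z)$ count the steps $t\le T$ with $0.9v_T\le s_t\le1.1v_T$. The state is *critical* if it is unsafe, $M\ge5$, and $r(Z)>M/5$.

> **Algorithm 1: Huffman merging with repairs**
>
> 1. Start a run from the partition into singletons.
> 2. Follow the run to its first critical state, or to its end if there is none.
> 3. At a critical state, apply the repair of Lemma 3. It returns to an earlier state and leads by different merges to a partition $Q$. Start a new run from $Q$ and go to step 2.
> 4. If no repair was made and the state of order 3 is unsafe, apply Lemma 5.

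**Theorem 1 (Lower Bounds).** *For six equiprobable symbols, every successive approximation has loss at least $\beta$ at order 2 or 3. The supremum of the loss of Huffman merging, over all sources and orders, is $\alpha>\beta$.*

**Proof:** For six equal masses, $\Lambda_2=1$ and $\Lambda_3=\log3$. The partitions $(3,2,1)$ and $(4,1,1)$ lose more than $0.125$. The only other partition of order 3 is $(2,2,2)$. It must be followed by $(4,2)$, which loses exactly $\beta$.

The upper bound $\alpha$ for Huffman merging is from [3]. For the reverse inequality, take $2^kn$ equal masses and $n/2<M<n$. The run passes through $n$ equal cells, so its state of order $M$ has exponent $\log M-\gamma(n/M)$. As $k\to\infty$, $\Lambda_M\to\log M$. Now let $n/M$ approach $2\ln2$. $\square$

**Theorem 2 (Optimal Successive Approximation).** *For every finite source, Algorithm 1 produces a successive approximation with loss at most $\beta=5/3-\log3$ at every order. It uses $O(N\log N)$ arithmetic operations, comparisons and evaluations of logarithms.*

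The rest of this section proves Theorem 2.

### B. A large loss supplies cells that can be split

Call a state *fresh* if all its non-singletons were created in the current run. Every state of the first run is fresh.

Let $Z$ be a fresh state after step $T$, scaled so that $v_T=1$. Let $U$ be the state after the last step with $s_t\le1.1$, or the starting partition if there is no such step. Cells created between $U$ and $Z$ are too heavy to be merged again before $Z$. Hence **$U$ is obtained from $Z$ by splitting each non-singleton heavier than $1.1$ into its two children**, each of mass at most $1$.

The cells of $U$ with mass in $[0.9,1.1]$ are called *units*. Those created in the run are counted by $r(Z)$.

**Lemma 2.** *Let $Z$ be fresh and unsafe, of order $M\ge5$.*

*(a) There are more than $6M/5$ units. Moreover, $W\ge6.6$ and all $p_i\le W/6$.*

*(b) If $\ell(Z)>\beta$, more than $M/5$ units are non-singletons.*

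**Proof:** Take $c=1.352$ and $f(y)=25(g_c(y)-\beta y)$. At $y=1,\ 1.1,\ 1.8,\ 1.9,\ 2$, the values of $f$ are less than
$$-0.22,\quad -1.34,\quad -1.25,\quad -0.32,\quad 0.79,$$
respectively.

Let $z(y)$ be the number of units contained in a cell $y$ of $Z$. Then $z(y)=1$ for $y\le1.1$. For a non-singleton, $z(y)\ge1$ when $y\ge1.8$, and $z(y)=2$ when $y\ge1.9$. Convexity of $f$ gives $z(y)-6/5\ge f(y)$ for every cell that is not large. For a large cell, $z(y)-6/5\ge-25\beta y$. Summing, the number $n$ of units satisfies
$$n-\frac{6M}5\ge25\Big[\sum_{y\text{ not large}}g_c(y)-\beta W\Big]>0,\tag{6}$$
where positivity follows from (3).

Thus $n\ge M+2$. At least two cells of $Z$ contain two units each, so $W\ge(M-2)+3.6\ge6.6$.

A symbol of mass at most $1.1$ therefore has $p_i\le W/6$. A heavier symbol is a singleton of $Z$. If it is large, it is below $0.051W$. Otherwise $\Psi(p_i)>0.048$, so (5) gives $W>10.8\ge6p_i$. This proves (a).

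For (b), let $n_0$ units be singletons, and let $Z^*$ be optimal of order $M$. Since $g_c(1.8)>0.09$, convexity gives $g_c^+(0.9k)\ge(k-1)/25$ for every integer $k\ge0$. Applying superadditivity within each cell of $Z^*$,
$$G_c(Z^*)\ge\sum_{y\text{ large}}g_c(y)+\frac{n_0-M}{25}.$$
Together with (1) and (6), this yields
$$n-n_0\ge M/5+25W(\ell(Z)-\beta).\qquad\square$$

In particular, **a state of the first run that has order at least 5 and is not critical has loss at most $\beta$.**

### C. The repair

**Lemma 3.** *Let $Z$ be fresh and critical, scaled as above. There is an earlier state $B$ of the run, and a sequence of merges from $B$ to an admissible partition $Q$, with the following properties.*

*(a) Every partition after $B$, up to and including $Q$, is safe.*

*(b) In the run started from $Q$, every state with $v_t\le1.8$ is safe.*

*(c) The non-singletons of $Q$ have mass at most $1.8$. The cells of $Q$ heavier than $1.62$ have total mass below $0.37W$.*

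**Proof:** Set $j=\lceil W/26\rceil$ and $m=\lceil W/13\rceil\le2j$. If $j\ge2$, then $j<W/13<M/5$ by Lemma 1(a). If $j=1$, then $j\le M/5$ because $M\ge5$. In both cases $r(Z)\ge j+1$.

**Choosing the cells.** Let $B$ be the state $j$ steps before $U$. These $j$ steps, and the step preceding them, have sums in $[0.9,1.1]$. By P1, every cell of $B$ has mass at least $0.45$. The $2j$ cells merged in the $j$ steps are cells of $B$, and we call them *halves*. They lie in $[0.45,0.65]$, and all but possibly the heaviest are at most $0.55$.

We claim that the cells of $U$ outside $I=[0.97,1.025]$ have total mass below $\varepsilon W/0.013$. It suffices to check that each cell $y$ of $Z$ contributes to (5) at least $0.013$ times the mass of such cells inside it.

- A large cell contributes $\alpha y$.
- For any other cell with $1.025<y\le1.94$, we have $\gamma(y)>0.013$.
- If $y\le1.025$, then $y\in I$ and there is nothing to check.
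- If $y>1.94$ and $y$ is not large, at most one child lies outside $I$. If one does, then $y<1.97$ and $\Psi(y)>0.013\times0.97$.

It follows that more than $0.646W$ cells of $U$ lie in $I$. This gives at least $3j+m+1$ cells. For $W\le13$, that number is $5$ and $0.646\times6.6>4$. For $W>13$, it is less than $5W/26+5<0.646W$.

Exclude the $j$ cells created after $B$. From the remaining cells in $I$, choose $2j$ *partners* and $m+1$ further *witnesses*. All of them belong to $B$.

**The new merges.** Starting from $B$, merge the halves with distinct partners, lightest half first. This creates $2j$ *mixed* cells, with masses in $[1.42,1.675]$.

Next perform those steps of the old run that follow $U$ and have $v_t<0.9$. They involve only cells of $U$ lighter than $0.9$, which are all still available. Call the result $Q$.

At most one cell of $Q$ is lighter than $0.9$, and every non-singleton is at most $1.8$. Hence $Q$ is admissible.

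**Proof of (a).** We use (3) with $c=1$, omitting large cells. Each partition in question has exactly $2j$ cells that are halves or mixed. Let $S$ be their contribution. Since $g_1(0.45)$ and $g_1(1.675)$ are below $0.276$, we have $S\le0.552j$.

For $j=1$, write the halves as $x\le x'$, with $x\in[0.45,0.55]$ and $x+x'\le1.1$. After the first merge, $S\le g_1(x+1.025)+g_1(x)$. After the second, $S\le g_1(x+1.025)+g_1(2.125-x)$. Both expressions are convex in $x$, and their endpoint values give $S<0.42$.

Every other cell that is not large is either a cell of $Z$ in $[1,1.8]$, or a child of a cell of $Z$ heavier than $1.1$. For these we use
$$g_1(y)\le8\Psi(y)\qquad(1\le y\le1.8),$$
$$g_1(x)+g_1(x')\le8\Psi(x+x')\qquad(0.45\le x,x'\le1,\ \ x+x'\ge1.1).$$
The left sides are convex and the right sides are concave, so only extreme points need checking. They are $y=1,\ 1.8$ and, up to symmetry, $(x,x')=(0.45,0.65),\ (0.45,1),\ (1,1)$. Apart from the equalities $0=0$, the closest case is $(0.45,0.65)$, where $0.377<0.389$.

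By (5), these other cells contribute less than $8\varepsilon W<0.035W$. It therefore suffices to have $S\le0.0467W$. This holds if $j\ge2$, since then $j<W/13$. It also holds if $j=1$ and $W\ge9$.

If $W<9$, then $\varepsilon W<0.04$. By (5), $Z$ has no large cell and no cell in $[1.1,1.9]$. All cells of $U$ are then units, and no steps follow the creation of the mixed cells. On $[0.9,1.1]$ we have $g_1(y)\le0.0084y$. The total is thus below $0.42+0.0084W$, which is less than $\beta W$ because $W\ge6.6$.

**Proof of (b).** For a witness $x$, a mixed cell $y$, and any $b>0$,
$$\Psi_b(x)+\Psi_b(y)>0.057>13\varepsilon.\tag{7}$$
Indeed, as a function of $b$, the left side is continuous and unchanged by doubling $b$. It is concave between consecutive points of the form $2^ix$ or $2^iy$. So its minimum occurs at $b=x$ or $b=y$. The respective values satisfy
$$y\gamma(y/x)\ge1.42\,\gamma(1.8)>0.057,\qquad x\gamma(2x/y)\ge0.97\,\gamma(1.158)>0.057.$$

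Consider a state of the new run with $b=v_t\le1.8$. If $Q$ has a cell lighter than $0.9$, the first step removes it, consuming at most one witness and no mixed cell. After that step, or in $Q$ itself if there is no such cell, there are $m$ disjoint pairs as in (7). At this point $\Phi_b>13\varepsilon m\ge\varepsilon W$.

Every remaining step up to $t$ merges two cells in $[0.9,b]\subseteq[b/2,b]$. By (4), $\Phi_b$ does not decrease. The state is therefore safe by Lemma 1(a).

**Proof of (c).** The first assertion was shown above. At most one mixed cell exceeds $1.62$, and its mass is at most $1.675<0.254W$. All other cells of $Q$ above $1.62$ are cells of $Z$ that are large or at most $1.8$. By (5), their total mass is below $\varepsilon W/0.04<0.11W$. $\square$

**Lemma 4.** *In the run started from $Q$, every unsafe state is fresh, and every unsafe state of order at least 5 is critical. If this run has no critical state, all its states are safe.*

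**Proof:** Keep the scale of Lemma 3. An unsafe state $Z'$ has window $b=v_t>1.8$, by Lemma 3(b). It therefore contains no non-singleton of $Q$, so it is fresh.

Suppose that its order is $M'\ge5$. By Lemma 2(a), it has more than $6M'/5$ units, each of mass at least $0.9b>1.62$. Units not created in this run are cells of $Q$. By Lemmas 3(c) and 1(a), their number is less than
$$\frac{0.37W}{0.9b}<\frac{0.474W}{b}<M'.$$
Hence $r(Z')>M'/5$, and $Z'$ is critical.

Now suppose that there is no critical state. By Lemma 1(b), an unsafe state $Z'$ must have order 3, and each of its cells exceeds $W/4.5$. All $p_i\le W/6$ by Lemma 2(a), so all three cells were created in this run.

By P3, going back three steps splits each of them in two. The resulting partition $Y$ has order 6, and $\lambda(Y)\le\lambda(Z')+1$. By (2),
$$\bar\ell(Y)=\log6-\lambda(Y)\ge\log3-\lambda(Z')>\beta.$$
But $Y$ is either $Q$ or a state of order at least 5, so it is safe. This is a contradiction. $\square$

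### D. The approximation of order three

One case remains. At order 3, moving halves can cost too much, and we move smaller pieces instead.

**Lemma 5.** *Suppose that the state $Z$ of order 3 in the first run is unsafe. Then either $\ell(Z)\le\beta$, or the last few merges can be replaced so that every new partition is safe.*

**Proof:** Scale so that $v_T=1$. By Lemma 1(b), the cells are $y_1,y_2\in[1,1.05]$ and $y_3\in[1.95,2]$, and $y_3$ was created last. Put
$$\delta=(y_1-1)+(y_2-1)+(2-y_3).$$
The state of order 4 consists of $y_3-1,\ 1,\ y_1,\ y_2$. Call these cells *wholes*. Their distances from $1$ sum to $\delta$, and $|W-4|\le\delta$.

Bound the convex function $g_{4/3}(y)-\beta y$ by its chords on $[1,1.05]$ and $[1.95,2]$. This gives
$$0<G_{4/3}(Z)-\beta W\le0.01304-0.46\delta.\tag{8}$$
Hence $\delta<0.03$, $\beta W>0.324$ and $\varepsilon W<0.018$.

Call a partition $Z^*$ of order 3 *uneven* if it has a cell of mass at most $1.2+\delta$ or at least $1.5-2\delta$. Tangent planes at $(1.2,1.4,1.4)$ and $(1.5,1.25,1.25)$ give, in the respective cases,
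$$G_{4/3}(Z^*)\ge0.01468-0.3\delta,\qquad G_{4/3}(Z^*)\ge0.02211-0.62\delta.$$
Both bounds exceed the right side of (8). By (1), **if every partition of order 3 is uneven, then $\ell(Z)\le\beta$.**

We also use the following consequence of Lemma 1(a):

(∗) A partition with window $b$ is safe if it has a cell $y\ge0.7$ with $1.1\le y/b\le1.8$.

Indeed, that cell has $\Psi_b(y)>0.028>\varepsilon W$.

Let $k$ be the number of wholes that are not singletons.

**Case $k=0$.** In any partition of order 3, two wholes share a cell. So every such partition is uneven.

**Case $k\ge2$.** Going back $k$ steps splits these wholes into $2k$ halves, by P3. Let the $k$ wholes have masses $w_1\le\dots\le w_k$. By P1:

- the lightest half is at least $w_1-w_2/2\ge1/2-\delta$;
- the other halves are at least $w_1/2\ge(1-\delta)/2$;
- the heaviest half is at most $w_k-w_{k-1}/2\le1/2+\delta$.

Suppose that at most one half is a non-singleton. Give each singleton half one point and each singleton whole two points. There are at least seven points, so every partition of order 3 has a cell with at least three. This cell has mass at least $1.5-2\delta$, so the partition is uneven.

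Otherwise, P3 shows that the two preceding steps both created halves. Since halves lie in $[0.47,0.53]$, the children of the later one lie in $[0.235,0.295]$ by P1. Return to the state before these children were merged. Merge them, one at a time, with two different halves. This produces two cells in $[0.705,0.825]$.

Both new partitions are safe by (3) with $c=1/2$. Each has two cells in $[0.235,0.295]\cup[0.705,0.825]$, contributing less than $0.128$ apiece. Each of at most six halves contributes less than $0.0014$, and the singleton wholes are omitted. The total is below $0.27$.

The second partition is admissible, so start a run from it.

- The first $k-2$ steps pair up halves. Their windows lie in $[0.47,0.53]$, and (∗) applies to either new cell.
- The next step merges the last half with the lighter new cell, creating $w\in[1.175,1.355]$. The order is now 4.
- The next step leaves $w$ untouched and has window in $[0.94,1.06]$. So (∗) applies to $w$.

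Orders 4, 2 and 1 are safe by Lemma 1(b).

**Case $k=1$.** Let $A_1,A_2,A_3$ be the singleton wholes. Let $C$ be the fourth, with children $u\le v$. We seek a piece $D\subset C$ with mass in $[0.2,0.4]$.

Note first that if five symbols carry all but less than $0.2$ of the mass, every partition of order 3 is uneven. Indeed, one of its cells contains at most one of the five symbols, and so has mass below $1.2+\delta$.

- If $u<0.2$, then $v>0.77$ is a singleton by P2. Two of $A_1,A_2,A_3,v$ must share a cell, so every partition of order 3 is uneven.
- If $0.2\le u\le0.4$, take $D=u$.
- If $u>0.4$ and both children are singletons, the observation about five symbols applies.
- Otherwise $u>0.4$, and the preceding step formed one child from cells $q\le q'$, with $0.4<q+q'<0.63$. If $q'\le0.4$, take $D=q'$. If $q'>0.4$ and $q\ge0.2$, take $D=q$. In the remaining case, $q'$ and the other child of $C$ both exceed $2q$. They are singletons by P2, and the observation about five symbols applies again.

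When $D$ has been chosen, put $E=C\setminus D$, whose mass lies in $[0.57,0.83]$. The partition $\{A_1,A_2,A_3,D,E\}$ is obtained by one merge from the state of order 6, or is already the state of order 5. Use (3) with $c$ equal to half the mass of $C$. Writing $H_2$ for binary entropy, we get
$$W\bar\ell\le1.03\,[1-H_2(0.194)]<0.3,$$
so this partition is safe.

Merge $D$ with $A_1$. With $c=1$, (3) gives
$$W\bar\ell\le g_1(1.43)+g_1(0.57)+2g_1(0.97)<0.28.$$
Next merge $E$ with $A_2$. The three cells now lie in $[0.97,1.03]$, $[1.17,1.43]$ and $[1.54,1.86]$. The mass of $A_3$ is a window, and (∗) applies to the middle cell. This partition is admissible. Finish with Huffman merging, which is safe by Lemma 1(b). $\square$

Each case is decided by inspecting the last few merges, so the algorithm never needs to compute $\Lambda_3$.

### E. Proof of Theorem 2

The partition into singletons has zero loss. In the first run, every retained state of order at least 5 is noncritical, so it has loss at most $\beta$ by Lemma 2. If this run has no critical state, Lemmas 1(b) and 5 cover the remaining orders.

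Otherwise, the partitions inserted by each repair are safe by Lemma 3. By Lemma 4, the retained states of every later run are safe, and any critical state is fresh and so can be repaired. Each run starts with fewer cells than the previous one, so the algorithm terminates. This proves the bound on the loss.

For the running time, measure $W$ in the scale of each repair. At the first repair, $W<N/0.474$. By Lemma 3(b), this scaled value of $W$ decreases by a factor greater than $1.8$ from one repair to the next. Every cell of $Q$ has mass at least $0.45$, so the starting partitions of all runs contain $O(N)$ cells in total.

Each step, including the test for criticality, costs $O(\log N)$ operations. We maintain $\sum_y y\log y$, find the minimizing $c$ by binary search in the sorted $p_i$ with prefix sums, and find $r(Z)$ by binary search in the sums $s_t$. Each repair is linear in the size of its run. The total is $O(N\log N)$. $\square$

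## IV. Some Remarks

1. Minimum redundancy and optimal successive approximation can be incompatible. For 32 equiprobable symbols, every minimum-redundancy code tree is perfectly balanced. Any merge sequence along such a tree passes through $(16,8,8)$. Compared with $(11,11,10)$, this loses $0.0835\ldots>\beta$ bits.

2. The benchmark of [3] alone cannot give a constant below $\alpha$. For equiprobable symbols with $N/M\to2\ln2$, even the optimal partition has $\bar\ell\to\alpha$. This is why Lemmas 2 and 5 compare with the true optimum.

3. The theorems concern all orders at once. If only one order is required, the task is a load-balancing problem with a convex cost, and methods that do not produce nested partitions are available (see, e.g., [9]).

4. For a deterministic measurement $F$, the mutual information $I(X;F(X))$ equals $H(F(X))$. Thus $\beta$ is also the exact worst-case information cost, per observation, of making the settings of an instrument compatible.

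## V. Conclusions

Merging the two least probable states is the best single step in approximating a source by a GLS, but it is not the best rule over all orders. Its worst-case loss of Lyapunov exponent is $1-\log(e\ln2)$ bits. Repairing the merge sequence where the probabilities fall into a nearly dyadic pattern lowers this to $5/3-\log3$ bits, still in $O(N\log N)$ operations. No successive approximation can guarantee a smaller loss.
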